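# Generalized Ehrhart polynomials by Euclid's algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Sam proved that the number of integer solutions of a linear system whose coefficients are polynomials in $n$ is, when finite, eventually a quasi-polynomial in $n$. Their proof expands the unknowns in base $n$ and reduces to Ehrhart's theorem. We give a short, self-contained proof that uses neither. It divides one inequality by one of its coefficients, exchanges two variables, and inducts on the degree.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$. A function $f(n)$ is an *eventual quasi-polynomial* if there are a period $p\ge 1$ and polynomials $f_0,\dots,f_{p-1}\in\mathbb Q[n]$ with $f(n)=f_{n \bmod p}(n)$ for all large integers $n$. The integer-valued eventual quasi-polynomials form a ring $E$, which contains $\mathbb Z[n]$.

**Theorem** (Chen–Li–Sam [4, Theorems 1.1, 2.1 and 1.4]). *Each of the following functions of $n$ belongs to $E$.*

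**(a)** *The number of $x\in\mathbb N^d$ with $A(n)x=b(n)$, where $A$ and $b$ have entries in $\mathbb Z[n]$, provided this number is finite for large $n$.*

**(b)** *The number of integer points of $\{x\in\mathbb R^d: A(n)x\ge b(n)\}$, where $A$ and $b$ have entries in $\mathbb Z[n]$, provided this set is bounded for large $n$.*

**(c)** *The number of integer points in the convex hull of finitely many points $p_i(n)\in\mathbb Q(n)^d$.*

### Previous work

The simplest proof I know of is the one in [4]. It has four stages.

1. Show that the vertices are eventually given by rational functions, and deduce a polynomial bound on all solutions.
2. Expand the right-hand sides and the unknowns in base $n$, and split into cases according to the sequence of carries [4, Lemmas 3.1 and 3.2].
3. Reduce the resulting systems, which have constant matrices and right-hand sides affine in $n$, to dilates of fixed polytopes. This takes a double induction, unless one quotes a stronger counting theorem [4, Lemma 3.3].
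4. Apply Ehrhart's theorem [5] that the number of integer points in the $n$th dilate of a rational polytope is a quasi-polynomial.

Later work extends the theorem to generating functions (Woods [8]), to optimization and integer hulls (Shen [7]), and to formulas with quantifiers (Bogart, Goodrick and Woods [2]). The last of these gives a compact form of the carry argument, but quotes [4] for the final count. The quantifier elimination of Mansutti and Starchak [6] also uses a variant of the base-$n$ method.

### What is new

The contribution of this note is a new proof of the full theorem. Its core is Proposition 2, an elementary induction that writes the solution set as a linear combination of copies of $\mathbb N^d$, with the number of terms independent of $n$. Summing geometric series then gives the count.

None of the four stages above is needed. The proof uses no vertices, bounds on solutions, digits or carries, and it never increases the number of variables. It does not use Ehrhart's theorem or the usual tools for proving it, such as triangulations or Brion's formula. No published result is assumed.

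Several ingredients have precedents. Signed cone decompositions and the exponential substitution of Section 4 are familiar from Barvinok's algorithm [1]. Woods [8] showed that these families have rational generating functions and that the count can be recovered from them. The rounding statement in Lemma 1 appears in [3, 4]. Comparing bounds on one variable is the basic step of Fourier–Motzkin elimination. Taking remainders and then exchanging roles is the mechanism of Xin's constant-term algorithm for systems with fixed integer coefficients [9]; see also [10].

Chen, Li and Sam themselves first approached the theorem through a division algorithm, and they apply it to polygons and two special systems [4, Sections 2.2 and 5]. The proof below makes a division argument work in every dimension.

## 2. Preliminaries

From now on, sets, vectors and coefficients depend on $n$, and **assertions about them are meant for all sufficiently large $n$**. In particular, a nonzero rational function is either positive or negative. The number of inequalities in a system and the number of terms in a linear combination never depend on $n$. We write $[\,\cdot\,]$ for the indicator of a set or condition, and put $\deg 0=-\infty$.

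**Lemma 1.** *If $g\in E$ and $0\ne h\in\mathbb Z[n]$, then $[g\ge0]$, $\lfloor g/h\rfloor$ and $\lceil g/h\rceil$ belong to $E$.*

*Proof.* Restrict $n$ to a residue class on which $g$ is a polynomial. There $[g\ge0]$ is eventually constant. Write $g/h=q+\varepsilon$, where $q\in\mathbb Q[n]$ and $\varepsilon$ is a rational function tending to $0$. The fractional part $\theta$ of $q(n)$ is periodic, so we may refine the residue classes to make it constant. Then
$$\lfloor g/h\rfloor=q-\theta+\lfloor\theta+\varepsilon\rfloor .$$
The last term is eventually constant, because $\varepsilon$ tends to $0$ with constant sign. Finally, $\lceil g/h\rceil=-\lfloor -g/h\rfloor$. ∎

We use the following terms.

* An *inequality* on $\mathbb Z^d$ is a condition $a\cdot x\ge b$ with $a\in\mathbb Z[n]^d$ and $b\in E$. Both sides are integers, so strict inequalities and negations can also be written in this form.
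* A *polyhedral set* is the set of solutions in $\mathbb Z^d$ of finitely many inequalities. It may be infinite.
* A *substitution* is a map $T(x)=Ux+v$ from $\mathbb Z^d$ to itself, with $U\in\mathbb Z[n]^{d\times d}$, $\det U\neq0$ and $v\in E^d$.
* A *cone* is the image $T(\mathbb N^d)$ of $\mathbb N^d$ under a substitution.
* A set $S\subseteq \mathbb Z^d$ is *good* if $[S]=\sum_j c_j[C_j]$ for finitely many cones $C_j$ and coefficients $c_j\in E$.

Substitutions are injective and closed under composition. Hence *the image of a good set under a substitution is good*. Also, replacing $x$ by $T(x)$ in an inequality gives another inequality.

## 3. The decomposition

**Proposition 2.** *Every polyhedral set $S\subseteq\mathbb Z^d$ is good.*

*Proof.* We induct on $d$. If $d=0$, the one-point set $\mathbb Z^0$ is a cone, and $[S]$ is its indicator times a product of factors $[0\ge b]$. These lie in $E$ by Lemma 1.

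Let $d\ge1$, and write points as $(x,y)\in\mathbb Z^{d-1}\times\mathbb Z$. For this $d$, we induct on an integer $\delta\ge0$ that bounds the degrees of the coefficients of $y$. The other coefficients are unrestricted.

**Step 1: keep only one bound on $y$.** Write $[S]$ as the product of the indicators of its inequalities. Whenever $y$ has a negative coefficient in an inequality $I$, replace $[I]$ by $1-[\text{not } I]$. After expanding the product, we may assume that the inequalities involving $y$ are all lower bounds
$$m_i\,y\ge \ell_i(x),\qquad m_i>0,\quad \deg m_i\le\delta,$$
where $\ell_i(x)=a_i\cdot x+b_i$.

If there are several, partition $S$ according to the first index $i$ for which $\ell_i(x)/m_i$ is largest. This condition is a system of inequalities in $x$ alone:
$$m_j\ell_i(x)>m_i\ell_j(x)\quad(j<i),\qquad m_j\ell_i(x)\ge m_i\ell_j(x)\quad(j>i).$$
When it holds, the $i$th bound on $y$ implies the others. So we may assume that at most one inequality involves $y$.

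**Step 2: make $x$ range over $\mathbb N^{d-1}$.** The inequalities not involving $y$ define a set $Q\subseteq\mathbb Z^{d-1}$, which is good by induction on $d$. By linearity we may replace $Q$ by a cone $T(\mathbb N^{d-1})$. The substitution $(x,y)\mapsto(T(x),y)$ then reduces us to $Q=\mathbb N^{d-1}$, and it does not change the coefficient of $y$.

If no inequality involves $y$, then $S=\mathbb N^{d-1}\times\mathbb Z$ is the disjoint union of two cones, given by $y\ge0$ and $y\le-1$. Otherwise
$$S=\{(x,y): x\ge0,\ \ my\ge a\cdot x+b\},\qquad m>0,\quad\deg m\le\delta .$$

**Step 3: divide.** Divide each entry of $a$ by $m$ in $\mathbb Q[n]$ and clear denominators. This gives a positive integer $D$, independent of $n$, and vectors $q,r\in\mathbb Z[n]^{d-1}$ with
$$Da=mq+r,\qquad \deg r_i<\deg m\ \text{ for all } i .$$
As $\rho$ runs over $\{0,\dots,D-1\}^{d-1}$, the images of the substitutions
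$$T_\rho(x,y)=(Dx+\rho,\ y+q\cdot x)$$
partition $\mathbb Z^d$. So $S$ is the disjoint union of the sets $T_\rho(S_\rho)$, where
$$S_\rho=T_\rho^{-1}(S)=\{(x,y): x\ge0,\ \ my\ge r\cdot x+b_\rho\},\qquad b_\rho=b+a\cdot\rho .$$
It remains to show that $S_\rho$ is good.

**Step 4: exchange.** If $r=0$, then $S_\rho$ is given by $x\ge0$ and $y\ge\lceil b_\rho/m\rceil$, so it is a cone by Lemma 1. This is always the case when $\delta=0$ or $d=1$.

Otherwise choose $i$ with $r_i\ne0$, so that $0\le\deg r_i<\delta$. In the system defining $S_\rho$, every coefficient of $x_i$ is $0$, $1$ or $-r_i$, and therefore has degree at most $\delta-1$. Exchange $x_i$ and $y$, which is a substitution. By induction on $\delta$, the set $S_\rho$ is good. ∎

## 4. The count

**Proposition 3.** *For every polyhedral set $S\subseteq\mathbb Z^d$ there is $f\in E$ such that $|S|=f(n)$ for every large $n$ at which $S$ is finite.*

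*Proof.* For $X\subseteq\mathbb Z^d$, let $\sigma(X)$ be the formal sum $\sum_{x\in X}z^x$, where $z^x=z_1^{x_1}\cdots z_d^{x_d}$. Such sums can be multiplied by Laurent polynomials. For a cone $C=v+U\mathbb N^d$, the geometric series telescope:
$$\sigma(C)\prod_{u\text{ a column of }U}(1-z^u)=z^v .$$

By Proposition 2, $\sigma(S)=\sum_jc_j\,\sigma(C_j)$ for some cones $C_j=v_j+U_j\mathbb N^d$. List the columns of all the matrices $U_j$ as $u_1,\dots,u_N$. These are nonzero vectors in $\mathbb Z[n]^d$. Multiplying by $\prod_i(1-z^{u_i})$ and expanding the right side gives
$$\sigma(S)\prod_{i=1}^N(1-z^{u_i})=\sum_{k=1}^K\gamma_k\,z^{w_k},\qquad \gamma_k\in E,\quad w_k\in E^d, \tag{1}$$
with $N$ and $K$ independent of $n$.

Fix $\xi\in\mathbb Z^d$, independent of $n$, such that no $\xi\cdot u_i$ is the zero polynomial. This only requires avoiding finitely many proper subspaces of $\mathbb Q^d$.

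When $S$ is finite, (1) is an identity of Laurent polynomials, so we may put $z^x=e^{t\,\xi\cdot x}$. Then $\sigma(S)$ becomes $|S|+O(t)$, and $1-z^{u_i}$ becomes $-(\xi\cdot u_i)\,t+O(t^2)$. Comparing coefficients of $t^N$ gives $h\,|S|=g$, where
$$g=\sum_{k=1}^K\gamma_k\,(\xi\cdot w_k)^N\in E,\qquad h=N!\prod_{i=1}^N(-\xi\cdot u_i)\in\mathbb Z[n]\setminus\{0\}.$$
Since $|S|$ is an integer, it equals $\lfloor g/h\rfloor$, which belongs to $E$ by Lemma 1. ∎

**Proof of the Theorem.** Parts (a) and (b) are special cases of Proposition 3, since an equation is a pair of inequalities.

For (c), a point $x$ lies in the convex hull exactly when there are real numbers $\lambda_i\ge0$ with $\sum_i\lambda_i=1$ and $\sum_i\lambda_ip_i=x$. Regard this as a system of weak linear inequalities in $(x,\lambda)$ with coefficients in $\mathbb Q(n)$.

Eliminate the $\lambda_i$ one at a time: replace the inequalities involving $\lambda_i$ by the conditions that each of its lower bounds is at most each of its upper bounds. Every coefficient has constant sign for large $n$, so the same elimination is valid for all large $n$. What remains is a finite system in $x$ over $\mathbb Q(n)$. Multiplying by a positive common denominator puts it in the form (b). ∎

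## 5. An example and remarks

Here is the decomposition for
$$S=\{(x,y)\in\mathbb Z^2: x\ge0,\ (2n+1)y\ge n^2x\}.$$
The division in Step 3 is $4n^2=(2n+1)(2n-1)+1$, so $D=4$, $q=2n-1$ and $r=1$. For $\rho=0,1,2,3$ we get
$$S_\rho=\{(x,y):\ 0\le x\le(2n+1)y-\rho n^2\}.$$
The coefficients of $x$ are now constants. With $\beta_\rho=\lceil\rho n^2/(2n+1)\rceil$,
$$[S_\rho]=[\,y\ge \beta_\rho,\ x\ge0\,]-[\,y\ge \beta_\rho,\ x\ge(2n+1)y-\rho n^2+1\,].$$
Both sets on the right are cones, so $S$ is a signed sum of eight cones.

Two features make the induction work. First, splitting $x$ into residue classes modulo $m$ would create a number of pieces that grows with $n$. Step 3 splits only modulo the constant $D$ and leaves the remainder $r$ to the induction. Second, Steps 1 and 2 may greatly increase the degrees of the coefficients of $x$. This does no harm, because they leave $m$ unchanged and Step 3 brings all those degrees below $\deg m$.

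I make no claim that the proof gives an efficient algorithm, a small period, or a good threshold for "sufficiently large $n$". The theorem in [4] asserts none of these either.
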